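\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\t{\theta}
\def\s{\sigma}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\aa{{\mathfrak a}}
\def\J{{\cal J}}
\def\Hit{{\rm Hit}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{proof}{\noindent{\sc Proof.}}{$\;\square$ \vskip .2in}
\def\qed{{$\;\square$ \vskip .2in}}

\begin{document}

\title{Earthquakes and bending on Hitchin components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take two multicurves which fill up a closed surface and carry weights in the Weyl chamber of $PSL(n,\RR)$. We prove that the composition of the corresponding earthquakes has a fixed point on the Hitchin component, and that this point is unique for all such data if and only if $n\le 3$. Thus Mess's bending conjecture, for rational laminations, extends to convex real projective structures and to no higher $n$. For every $n$ we also construct quasi-Hitchin representations with small prescribed bending on both sides, and show that they converge to the minimum of a length function.

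\medskip
\noindent{\small AMS classification numbers: 30F60, 32G15, 57K20, 53D30.}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ be a closed oriented surface of genus $g\ge2$. The two sides of the convex core of a quasifuchsian structure on $S\times\RR$ are bent along measured laminations $\mu,\nu$ which fill up $S$. Bonahon and Otal~\cite{BO} determined which pairs occur. Series~\cite{Se} proved that groups with bending measures $\t\mu,\t\nu$ converge as $\t\to0$ to Kerckhoff's minimum~\cite{Ke} of the length function $l_\mu+l_\nu$. Thurston's conjecture that the bending determines the group was proved for rational laminations in~\cite{BO}, for small bending by Bonahon~\cite{Bo2}, and in general by Dular and Schlenker~\cite{DS}. This paper asks how much of the picture remains when $PSL(2,\RR)$ is replaced by $PSL(n,\RR)$.

The question can be put without reference to a $3$-manifold. Write $E_\mu$ for the left earthquake along $\mu$, so that $E_{i\mu}$ is a pure bend. A group with bending measures $\mu,\nu$ has the form $E_{i\mu}(m^+)=E_{-i\nu}(m^-)$ with $m^\pm$ Fuchsian, so its complex conjugate is fixed by $E_{2i\nu}E_{2i\mu}$. The same equation with real weights describes the convex cores of anti-de Sitter manifolds. In this form, the anti-de Sitter bending conjecture of Mess~\cite{Me} is the following statement. Existence is due to Bonsante and Schlenker~\cite{BS}, and uniqueness was recently proved by Prosanov, Schlenker and Smith~\cite{PSS}.

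\begin{thm}\label{thm:mess}
If $\mu$ and $\nu$ fill up $S$, then $E_\nu E_\mu$ has exactly one fixed point in Teichm\"uller space.
\end{thm}

Now let $\Hit_n$ be the Hitchin component of representations of $\Gamma=\pi_1(S)$ in $PSL(n,\RR)$. Then $\Hit_2$ is Teichm\"uller space and $\Hit_3$ is the space of convex real projective structures on $S$~\cite{CG}. Let $\aa\subset\RR^n$ be the space of vectors with sum zero, and $\aa^+$ the closed chamber of those with non-increasing entries. A {\em weighted multicurve} $\mu$ consists of disjoint oriented simple closed geodesics $\a_1,\dots,\a_k$ with non-zero weights $a_1,\dots,a_k\in\aa^+$. The earthquake $E_\mu$ is Goldman's twist~\cite{Go} by $\exp a_r$ along each $\a_r$. For $n=3$ it combines shearing and bulging. The length of $\mu$ is $l_\mu=\sum_r\langle a_r,\ell(\a_r)\rangle$, where $\ell(\g)\in\aa^+$ lists the logarithms of the moduli of the eigenvalues of $\g$. Our main result is:

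\begin{thm}\label{thm:main}
Let $n=3$, and let $\mu,\nu$ be weighted multicurves which fill up $S$. Then $E_\nu E_\mu$ has exactly one fixed point in $\Hit_3$.
\end{thm}

There is no restriction on the size of the weights. Taking them proportional to $(1,0,-1)$ recovers the uniqueness in Theorem~\ref{thm:mess} for multicurves. The restriction on $n$ cannot be relaxed:

\begin{thm}\label{thm:fail}
For every $n\ge4$ and $g\ge2$ there are weighted multicurves $\mu,\nu$ which fill up $S$, such that $E_\nu E_\mu$ has at least two fixed points in $\Hit_n$.
\end{thm}

On the other hand, existence and the behaviour for small weights do not depend on $n$.

\begin{thm}\label{thm:exist}
Let $n\ge 2$, and let $\mu,\nu$ be weighted multicurves which fill up $S$. Then $l_\mu+l_\nu$ has a unique critical point $M(\mu,\nu)\in\Hit_n$, which is its minimum. Moreover:
\begin{enumerate}
\item $E_\nu E_\mu$ has a fixed point in $\Hit_n$.
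\item For small $\t>0$ the fixed point of $E_{\t\nu}E_{\t\mu}$ is unique, and it tends to $M(\mu,\nu)$ as $\t\to0$.
\item Let $K\subset\Hit_n$ be any compact neighbourhood of $M(\mu,\nu)$. For small $\t>0$ there is exactly one pair $m^\pm\in K$ with $E_{i\t\mu}(m^+)=E_{-i\t\nu}(m^-)$. This representation is Borel Anosov in $PSL(n,\CC)$ and tends to $M(\mu,\nu)$ as $\t\to0$.
\end{enumerate}
\end{thm}

The last part is the counterpart of the results of Series and Bonahon. We do not treat irrational laminations, and for imaginary weights we go no further than small angles. Most of the work goes into the following infinitesimal form of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:main}
Under the hypotheses of Theorem~\ref{thm:main}, the derivative of $E_\nu E_\mu$ at a fixed point does not have $1$ as an eigenvalue.
\end{prop}

The proof of Theorem~\ref{thm:mess} in~\cite{PSS} uses convex surfaces in a $3$-manifold, which are not available here. We use symplectic geometry instead. In shear coordinates adapted to $\nu$, the map $E_\nu$ is a translation and $l_\mu$ is convex. The linearised earthquake flow of $\mu$ therefore always turns in the same sense, and we must show that it never completes a full turn. We bound its rotation by that of a longer path, on which the twists run from $-\infty$ to $+\infty$. In the limit this path consists of three Weyl reflections at each curve, and the bound comes from an explicit sum of squares.

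Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:limit} we prove Theorem~\ref{thm:exist} and deduce Theorem~\ref{thm:main} from Proposition~\ref{prop:main}. The example in Section~\ref{sec:example} proves Theorem~\ref{thm:fail}. We construct the limiting path in Section~\ref{sec:infinity} and find the sum of squares in Section~\ref{sec:identity}. Proposition~\ref{prop:main} is proved in Section~\ref{sec:rotation}.

\section{Preliminaries}
\label{sec:prelim}

We fix an auxiliary hyperbolic metric on $S$. Throughout, $\a$ and $\b$ are the supports of $\mu$ and $\nu$, and they fill up $S$. The lifts of a multicurve to the universal cover are called its {\em axes}.

\subsection{Hitchin representations and earthquakes}

Let $\rho\in\Hit_n$. Each $\rho(\g)\neq1$ is diagonalisable with eigenvalues of distinct moduli. There is a continuous equivariant map $\xi$ from $\partial\Gamma$ to the space of flags, which takes attracting points to attracting flags and cyclically ordered tuples to positive tuples~\cite{La,FG}.

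The {\em near side} of an oriented axis is the side from which it is seen to point to the left. Number its eigenvectors $e_1,\dots,e_n$ by decreasing modulus of the eigenvalue. The twist by $\tau\in\aa$ moves the far side relative to the near side by the matrix $\exp\tau$, diagonal in this basis. Twisting along $\g$ is the Hamiltonian flow of $\langle\tau,\ell(\g)\rangle$ for the suitably normalised Goldman form $\omega$~\cite{Go}. When $\tau=\ell(\g)$ the result is a Dehn twist.

\begin{lemma}\label{lem:proper}
The function $l_\mu+l_\nu$ is proper on $\Hit_n$.
\end{lemma}
\begin{proof}
Non-zero vectors in $\aa^+$ have positive inner product, so a bound on $l_\mu+l_\nu$ bounds $\ell_1-\ell_n$ on $\a\cup\b$. By~\cite{MZ}, $\ell_1-\ell_n$ is the intersection number with a geodesic current. Since $\a\cup\b$ fills, this current stays in a compact set~\cite{Bo1}. Hence the eigenvalues of each element of $\Gamma$ stay bounded, and $\rho$ stays in a compact set.
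\end{proof}

\subsection{Shear coordinates}

Cut the components of $S-\b$ into hexagons by disjoint arcs, and spin the ends of the arcs to the left around $\b$. Together with $\b$ this gives a maximal lamination $\lambda$ with finitely many leaves. Bonahon and Dreyer~\cite{BD} associate to $\lambda$ a real analytic diffeomorphism $\Phi$ from $\Hit_n$ onto an open convex cone in a vector space $V$. The coordinates are logarithms of triple and double ratios of the flags at the vertices of the triangles of $\lambda$. Non-adjacent triangles are compared by {\em slithering}: the slithering map from a leaf $xy$ to a leaf $xz$ is the unipotent map which fixes $\xi(x)$ and takes $\xi(y)$ to $\xi(z)$.

The form $\omega$ has constant coefficients in these coordinates, by~\cite[Theorem 1]{BSZ}; see also~\cite{SZ}. We write $J\,dl$ for the Hamiltonian vector field of a function $l$. Twisting along $\b$ adds constants to the shears across $\b$, so $E_\nu$ is a translation and $l_\nu$ is affine.

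\subsection{Arrays}
\label{sec:arrays}

In this subsection $n=3$. We describe $\Phi$ by the decorated flags of Fock and Goncharov~\cite{FG}. Such a flag is a pair $(v,\eta)$ of a non-zero vector and covector with $\eta(v)=0$. For three of them put
\[
X_{ij}=\log|\eta_j(v_i)|,\quad f=\log|\det(v_1,v_2,v_3)|,\quad b=\log|\det(\eta_1,\eta_2,\eta_3)|,
\]
\[
P_+=X_{21}+X_{32}+X_{13},\qquad P_-=X_{12}+X_{23}+X_{31},\qquad t=P_+-P_- .
\]
For a positive triple, $t$ is the logarithm of the triple ratio, and expanding $\det(\eta_j(v_i))$ gives
\begin{equation}\label{eq:exchange}
e^{f+b}=e^{P_+}+e^{P_-}.
\end{equation}

Let $\g$ be an oriented multicurve whose complement is cut into hexagons by arcs, and lift the picture to the universal cover. We regard each hexagon as a triangle with three {\em corners}, numbered clockwise, each on one side of an axis. An {\em array} assigns numbers $X_{ij},X_{ji}$ to each arc with ends $i,j$, and a number $X_T$ to each triangle.

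Given a constant and one side of an axis, we may add the constant to $X_{ij}$ whenever $i$ is on that side, add it to $X_T$ whenever $T$ has a corner on that side, and subtract it from $X_{ij}$ whenever $j$ is on the opposite side. An arbitrary sum of such changes is a {\em gauge}. Let $V(\g)$ be the space of $\Gamma$-invariant classes of arrays modulo gauge. Then
\begin{equation}\label{eq:dim}
\dim V(\g)=16g-16=\dim\Hit_3 .
\end{equation}
Indeed, if the two sides of each axis were gauged independently, the invariant classes on a component $\Sigma$ of $S-\g$ would be parametrised by its $8|\chi(\Sigma)|$ Fock--Goncharov coordinates. Each curve adds two twist parameters, and imposes the two conditions that the boundary eigenvalues match. These conditions are independent, since the boundary eigenvalues of $\Sigma$ can be varied freely.

Given $\rho$, choose an eigenbasis of determinant one at each axis, and an ordering $(a,a',a'')$ of $1,2,3$ for each curve. Put the flag $(e_a,e_{a''}^*)$ on the near side of each axis and $(e_{a''},e_a^*)$ on the far side. For the ordering $(1,2,3)$ these are the values of $\xi$ at the left endpoint as seen from each side, so the triple and double ratios on each piece are positive. They remain positive for all orderings, because the Weyl group acts on framings by cluster transformations~\cite[Theorem 8.2]{GS}.

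The flags define the entries $X_{ij}$. To complete the array, choose an invariant set $W$ of triangles and put
\[
X_T=f\quad(T\notin W),\qquad\qquad X_T=P_--b=f-\log(1+e^{t})\quad(T\in W).
\]
Rescaling the eigenvectors is a gauge, so we get an element of $V(\g)$.

For $\g=\b$ with the ordering $(1,2,3)$, call this element $\Phi_W(\rho)$. The coordinates $\Phi$ are linear functions of $\Phi_\emptyset$. This is clear for triple ratios and for double ratios of adjacent triangles. It also holds across a closed leaf, because a slithering map preserves determinants, pairings, and the decorated flag at the common endpoint. By~(\ref{eq:dim}) we may identify $V=V(\b)$ and $\Phi=\Phi_\emptyset$.

\begin{lemma}\label{lem:mixed}
For every $W$, the map $\Phi_W$ is a chart in which $\omega$ is constant and $E_\nu$ is a translation.
\end{lemma}
\begin{proof}
We have $\Phi_W=\Phi-\sum_{T\in W}\log(1+e^{t_T})Z_T$, where the sum is over triangles in $S$, and the $Z_T$ are constant vectors on which every $t_{T'}$ vanishes. So $\Phi_W$ is a chart. Since $E_\nu$ preserves each $t_T$, it is still a translation.

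If $W$ contains all the triangles, then $\Phi_W(\rho)$ is a linear function of the coordinates $\Phi$ of the contragredient of $\rho$. Hence $\omega$ is a constant form $\omega'$ in this chart, and
\[
\Bigl(1-\sum_T\pi_T\,Z_T\otimes dt_T\Bigr)^*\omega'-\omega=0,\qquad \pi_T=\frac{e^{t_T}}{1+e^{t_T}}.
\]
The left side is a polynomial of degree at most two in the $4g-4\geq4$ variables $\pi_T$, affine in each. The $t_T$ take all values with $\sum t_T=0$~\cite{BD}. Letting them tend to $\pm\infty$, we see that the polynomial vanishes at every vertex of the unit cube except possibly $(0,\dots,0)$ and $(1,\dots,1)$. Taking third differences shows that it vanishes there too, so it is identically zero. We may therefore set $\pi_T=0$ for $T\notin W$, which proves the result.
\end{proof}

\subsection{Convexity}

Convexity of length in shear coordinates is proved in~\cite{BBFS} for $n=2$; for Hitchin components see the recent paper of Gupta~\cite{Gu}. We need some additional information, so we give a proof, using Kingman's idea~\cite{Ki} that Perron eigenvalues are log-convex.

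\begin{lemma}\label{lem:convex}
In the chart $\Phi$, and for $n=3$ in each chart $\Phi_W$, the function $\langle a,\ell(\a_r)\rangle$ has non-negative Hessian for all $a\in\aa^+$, and $l_\mu$ has positive definite Hessian. In the chart $\Phi$ we also have $l_\mu(sx)\le s\,l_\mu(x)$ for $s\ge1$.
\end{lemma}
\begin{proof}
Take a leaf crossing an axis of $\a_r$ and a basis adapted to the flags at its ends. Carry the basis to the other leaves crossing the axis by slithering. This expresses $\rho(\a_r)$ as a convergent ordered product $(\prod N_T)D$ over the triangles met in one period, see~\cite[\S9]{FG} and~\cite{BD}. Here $D$ is diagonal and $N_T$ is a totally positive unipotent matrix, upper or lower triangular according to the side on which $T$ is cut off. Every non-zero minor of these matrices is a sum of exponentials of linear functions of the coordinates.

For $n=3$ this holds in every chart $\Phi_W$. Indeed if $N$ is upper triangular, then $N_{13}$ and $N_{12}N_{23}-N_{13}$ are monomials in the pairings, while $N_{23}$ and $N_{12}$ are such monomials times $e^f$ and $e^b$. By~(\ref{eq:exchange}), one of these last two is a single exponential and the other is a sum of two.

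Both upper and lower factors occur, since otherwise all the leaves crossing the axis would share an endpoint. So along a line $x+sv$, the $j$th exterior power of $\rho(\a_r)$ is a positive matrix $A(s)$ with entries of the form $\sum_m e^{c_m+s\zeta_m}$. The function $\langle a,\ell(\a_r)\rangle$ is a non-negative combination of the logarithms of the Perron eigenvalues of these matrices. The last assertion follows from $\sum e^{sc_m}\le(\sum e^{c_m})^s$, applied to traces of high powers.

Multiply $A(s)$ by a scalar and conjugate it by a diagonal matrix, using exponentials of affine functions of $s$, so that its Perron eigenvalue is $1+O(s^2)$ and its Perron vector is ${\bf 1}+O(s^2)$. The second derivative of the eigenvalue at $0$ is then a positive combination of the entries of $A''(0){\bf 1}$, that is, of the numbers $\zeta_m^2$. So it is non-negative. If it vanishes, the normalised matrix is constant, and the original eigenvalue has affine logarithm along the whole line.

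Thus if the Hessian of $l_\mu$ vanishes on $v\ne0$, then $l_\mu+l_\nu$ is affine on a maximal interval of the line in the image of the chart. It cannot tend to $+\infty$ at both ends, which contradicts Lemma~\ref{lem:proper}.
\end{proof}

\section{Existence and the limit of small bending}
\label{sec:limit}

Here we prove Theorem~\ref{thm:exist}, and show that Theorem~\ref{thm:main} follows from Proposition~\ref{prop:main}. We work in the chart $\Phi$. Define
\[
F_\t(x)=\int_0^1dl_\mu(E_{s\t\mu}x)\,ds+dl_\nu\ \in V^* .
\]
This is analytic in $(\t,x)$, and $E_{\t\nu}E_{\t\mu}x-x=\t JF_\t(x)$. So for $\t\ne0$ its zeros are the fixed points. By Lemmas~\ref{lem:proper} and~\ref{lem:convex}, $F_0=d(l_\mu+l_\nu)$ has a single zero $M(\mu,\nu)$, which is a non-degenerate minimum of $l_\mu+l_\nu$.

\begin{lemma}\label{lem:compact}
The set of $(\t,x)\in[0,1]\times\Hit_n$ with $F_\t(x)=0$ is compact.
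\end{lemma}
\begin{proof}
Suppose $F_\t(x)=0$ and write $x_s=E_{s\t\mu}x$. If $u$ lies in the cone, Lemma~\ref{lem:convex} gives $dl_\mu(x_s)u\le l_\mu(u)$. The integral of the left side over $[0,1]$ is $-dl_\nu(u)$, so its integral over any $[0,s]$ is bounded in terms of $u$ alone. Letting $u$ run through a basis, we find $|x_s-x|\le C$ with $C$ independent of $\t$ and $x$.

Choose $z$ whose closed $C$-neighbourhood lies in the cone. Since $l_\mu$ is convex and $l_\mu(x_s)=l_\mu(x)$,
\[
l_\mu(z+x_s-x)\ge l_\mu(x)+dl_\mu(x_s)(z-x).
\]
Integrating gives $l_\mu(x)+l_\nu(x)\le l_\nu(z)+\max_{|w|\le C}l_\mu(z+w)$. Now apply Lemma~\ref{lem:proper}.
\end{proof}

\noindent{\sc Proof of Theorem~\ref{thm:exist}.}
By the lemma, $F_1$ has the same degree at $0$ as $F_0$, namely $\pm1$. This gives the first part. The second follows from the lemma and the implicit function theorem.

For the third, extend everything holomorphically to a neighbourhood of $K$ in the complex character variety. For small complex $z$ there is a unique zero $x(z)$ of $F_z$ near $K$. Uniqueness gives $x(\bar z)=\overline{x(z)}$ and $x(-z)=E_{z\mu}x(z)=E_{-z\nu}x(z)$. Therefore $m^+=E_{i\t\mu}x(2i\t)$ and $m^-=E_{-i\t\nu}x(2i\t)$ are real, and
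\[
E_{i\t\mu}(m^+)=x(-2i\t)=E_{-i\t\nu}(m^-).
\]
Conversely, for any such pair in $K$, the conjugate of the common value is fixed by $E_{2i\t\nu}E_{2i\t\mu}$, and so equals $x(2i\t)$. Finally $x(-2i\t)\to M(\mu,\nu)$, and the Anosov property is open~\cite{La}.
\qed

\noindent{\sc Proof of Theorem~\ref{thm:main}.}
By Proposition~\ref{prop:main}, applied to $\t\mu$ and $\t\nu$, every zero of $F_\t$ is non-degenerate. So the compact set of Lemma~\ref{lem:compact} is a covering space of $[0,1]$. It has one point over $0$, hence one over $1$.
\qed

\section{A symmetric example}
\label{sec:example}

Before turning to Proposition~\ref{prop:main} we prove Theorem~\ref{thm:fail}. The idea is to choose the weights so that the earthquakes become Dehn twists.

Let $c_1,\dots,c_{2g}$ be a standard chain of curves on $S$. Let $\a$ consist of those with odd index and $\b$ of those with even index; these fill up $S$. Let $T_\a,T_\b$ be the products of the corresponding left Dehn twists, and put $\psi=T_\b T_\a$. This mapping class is the capped off monodromy of the singularity $y^2=x^{2g+1}$~\cite{AC}. It has order $4g+2$, and is realised on the curve $Y:\ y^2=x^{2g+1}-1$ by a generator of the group of maps $(x,y)\mapsto(\zeta x,\pm y)$ with $\zeta^{2g+1}=1$. The quotient is a sphere with three cone points, so $Y$ is the only fixed point of $\psi$ in Teichm\"uller space. The hyperelliptic involution $\psi^{2g+1}$ reverses each $c_i$.

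There is an orientation reversing involution $\s_0$ of $S$ which preserves each $c_i$. It inverts $T_\a$ and $T_\b$. Hence $\s=\s_0T_\a$ is an involution with $\s\psi\s^{-1}=\psi^{-1}$, and is realised by an antiholomorphic map of $Y$.

Hitchin's parametrisation $\Hit_n\cong\bigoplus_{j=2}^nH^0(Y,K^j)$ is equivariant for holomorphic and antiholomorphic automorphisms~\cite{ALS}. So the fixed set of $\psi$ is a complex vector space on which $\s$ acts antilinearly. If $n\ge4$ this space is non-zero, since it contains the holomorphic quartic differential $x^{2g-3}dx^4/y^4$. We can therefore choose $\rho\in\Hit_n$ such that $\rho$ and $\rho'=\s\rho$ are distinct and both fixed by $\psi$.

At any fixed point of $\psi$ we have $\ell(c_i)=\ell(c_i^{-1})$, because of the hyperelliptic involution. Since $\rho'=\s_0T_\a\rho=\s_0T_\b^{-1}\rho$, the vectors $\ell(c_i)$ are the same at $\rho$ and $\rho'$. Use them as the weights of $\mu$ and $\nu$. Then at both points $E_\mu$ agrees with $T_\a$, and $E_\nu^{-1}$ agrees with $T_\b^{-1}$. So both points are fixed by $E_\nu E_\mu$.
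\qed

\section{Twisting to infinity}
\label{sec:infinity}

From now on $n=3$. For $\tau\in\aa^k$ let $E_\tau$ be the twist by $\tau$ along $\a$. Fix any $x\in\Hit_3$. Our aim in this section is to find the limits as $\tau\to\infty$ of the symplectic isomorphisms
\[
L(\tau)=d_x(\Phi_W\circ E_\tau):T_x\Hit_3\to V,
\]
for a suitable set $W$.

\subsection{The arcs cut out by $\lambda$}

The three vertices of an ideal triangle of $\lambda$ define three ends of the tree dual to the axes of $\a$. In the region corresponding to their median, the axes cut the triangle down to a hexagon, which we call its {\em centre}. All other components of the complement of $\a\cup\lambda$ are quadrilaterals. Hence the parallel classes of segments of $\lambda$ form a system of arcs for $\a$ as in Section~\ref{sec:arrays}, with one triangle for each centre.

Call two ends of arcs on opposite sides of an axis {\em linked} if a leaf passes from one to the other. The linked pairs along an axis form a periodic sequence. In going from one pair to the next, one end stays fixed and the other moves across a corner. Each corner on either side is crossed exactly once. Facing an axis from inside a triangle, we label the right hand arc of the corner $+$ and the left hand arc $-$. Thus the $+$ arc at the corner $j$ leads to the corner $j+1$.

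A fixed point and a non-zero fixed tangent vector lift to any finite cover of $S$. So in proving Proposition~\ref{prop:main} we may assume:
\begin{enumerate}
\item[(a)] the components of $S-\a$ are coloured black and white, with different colours on the two sides of each curve;
\item[(b)] no arc joins a curve of $\a$ to itself.
\end{enumerate}
For (a), use the kernel of intersection with $\a$ modulo two. For (b), suppose that an arc joins an axis to its image under $\g$, and use the separability of cyclic subgroups to separate $\g$ from the stabiliser of the axis in a finite quotient of $\Gamma$. There are only finitely many arcs to consider.

Orient $\a$ so that the near sides are black. (Reversing a curve replaces its weight by another vector in $\aa^+$.) Let $W$ be the set of triangles with white centre. We use this set both for $\Phi_W$ and for arrays on $\a$. This makes the two colours symmetric under the exchange of vectors and covectors.

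\subsection{The three steps}

We pass from the ordering $(3,2,1)$ to $(1,2,3)$ at a curve in three {\em steps}. The last column gives the root which changes sign as the twist $\tau\in\aa$ at that curve passes between the corresponding chambers.
\[
\begin{array}{c|c|c|c|c}
\mbox{step}&\mbox{new ordering}&\mbox{black side}&\mbox{white side}&\mbox{root }h\\ \hline
1&(3,1,2)&e_1^*\to e_2^*&e_1\to e_2&\tau_1-\tau_2\\
2&(1,3,2)&e_3\to e_1&e_3^*\to e_1^*&\tau_1-\tau_3\\
3&(1,2,3)&e_2^*\to e_3^*&e_2\to e_3&\tau_2-\tau_3
\end{array}
\]
For each end $i$ on an axis of the curve, a step changes one of the two entries of the arc. Let $u_i$ be the amount of the change. In each adjacent triangle, one of $f,b$ is unchanged; call it $\Delta$.

\begin{lemma}\label{lem:corner}
At each corner $u^+>u^-$. If $X^\pm$ are the affected entries before the step, then
\begin{equation}\label{eq:corner}
\Delta-X^+-X^-=\log(e^{u^+}-e^{u^-}).
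\end{equation}
\end{lemma}
\begin{proof}
By duality we may suppose that the flag changes from $(v,\eta)$ to $(v,\eta')$. Let $v^\pm$ be the vectors at the other ends of the two arcs. Since the eigenbasis has determinant one,
\[
\frac{\det(v,v^+,v^-)}{\eta(v^+)\eta(v^-)}=\pm\Bigl(\frac{\eta'(v^+)}{\eta(v^+)}-\frac{\eta'(v^-)}{\eta(v^-)}\Bigr).
\]
The double ratios are positive, so the left side has the same sign at all corners along this side of the axis. Hence the ratios $\eta'/\eta$ are strictly monotone along it. Moving one period to the left multiplies them by a quotient of eigenvalues, which by the table lies in $(0,1)$. So they have constant sign, and their moduli $e^{u_i}$ increase to the right.
\end{proof}

We also need {\em partial} steps. Given $h\in\RR$, change the entries by numbers $g_i$ instead of $u_i$, where
\begin{equation}\label{eq:partial}
g_i+g_j=\log(1+e^{u_i+u_j+h})\qquad\mbox{for all linked pairs }i,j.
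\end{equation}
Going along the sequence of linked pairs shows that these equations have a solution, unique up to gauge. Keep $\Delta$ unchanged and determine the other of $f,b$ by~(\ref{eq:exchange}). Note that $g^+>g^-$ at each corner.

A {\em state} is a choice of ordering at each curve, with a partial step at no more than one of them. It defines a map $X:\Hit_3\to V(\a)$. As $h$ runs from $-\infty$ to $+\infty$, the derivative $d_xX$ moves continuously from its value before the step to its value after the step.

\begin{lemma}\label{lem:limit}
There is a linear isomorphism $\Lambda:V(\a)\to V$ with the following property. Suppose that $\tau\to\infty$ with all roots tending to $\pm\infty$, except that the root of one step at one curve may tend to a finite limit $h$. Then $L(\tau)\to\Lambda\circ d_xX$, where $X$ belongs to the corresponding state.
\end{lemma}
\begin{proof}
We first check a sign. Let $v$ be an eigenvector of an axis adjacent to a given axis on one side, and $\eta$ an eigencovector of an axis adjacent on the other side. Then the three numbers $\eta(e_a)e_a^*(v)$ have the same sign. They are non-zero by positivity, so it suffices to check this at a Fuchsian point. There we may take $v=(s_1s_2,(s_1+s_2)/2,1)$ and $\eta=(1,s_3+s_4,s_3s_4)$ with all $s_j>0$.

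In the twisted representation, a vector is carried across an axis by $\exp(\pm\tau)$, and similarly for covectors. Divide these matrices by their largest eigenvalues; this does not affect logarithmic derivatives with respect to $x$. They become polynomials in the exponentials of minus the simple roots of the chamber containing $\tau$. In the limit, each is the rank one projection onto the vector (or covector) which the state places on the side of arrival. The exception is at the curve with a partial step, where it may be a positive combination of the old and new projections. By (b), two axes of that curve are never consecutive on a leaf.

Each vertex of $\lambda$ is the attracting point of an element conjugate to a curve of $\b$ or its inverse. The normalised holonomy of this element tends to a matrix of rank one. Its trace is a product of pairings along arcs and factors $1+e^{u_i+u_j+h}$, up to a non-zero constant, and so is non-zero. The same holds on covectors. Hence the flag at the vertex depends analytically on $x$ and on the above exponentials, up to and including the limit. Seen across a distant axis at which there is no partial step, it tends to the flag of the state. We decorate it accordingly.

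Each coordinate of $\Phi_W$ is a finite linear combination of logarithms of pairings along leaves of $\lambda$, closed leaves included, and of determinants of triangles. The combination is independent of all decorations. Cut off the finitely many leaves involved at distant axes as above. In the limit, a pairing along a leaf is the product of the pairings along its segments, with a factor $1+e^{u_i+u_j+h}$ for each crossing of the exceptional curve. By~(\ref{eq:partial}) its logarithm is the sum of the entries of $X$ along the leaf. Similarly, the logarithm of a determinant is the value of $f$ or $b$ at the centre, plus the entries of $X$ along the three spikes. This remains true when the centre adjoins the exceptional curve, since the limiting flags there satisfy~(\ref{eq:exchange}) with $\Delta$ unchanged.

These sums define a linear map $\Lambda$ which does not depend on the state. It vanishes on gauges, because their contributions cancel at each crossing, and cancel at the cut ends by independence of the decorations. For the same reason it does not depend on where the leaves are cut. Analyticity allows us to differentiate in $x$, so $L(\tau)\to\Lambda\circ d_xX$. A limit of symplectic isomorphisms is invertible. Hence $\Lambda$ is onto, and so is an isomorphism by~(\ref{eq:dim}).
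\end{proof}

Now perform the first step at $\a_1,\dots,\a_k$ in turn, then all the second steps, and then all the third steps. Parametrise the resulting path of states by $s\in[0,1]$, and write $L_s$ for the corresponding maps $\Lambda\circ d_xX$. Consider the segment in $\aa^k$ whose $r$th component is
\begin{equation}\label{eq:line}
(z-rN)(1,0,-1)+kN(1,-2,1),\qquad |z|\le5kN .
\end{equation}
It meets the $3k$ root hyperplanes in exactly this order, at times at least $N$ apart. By Lemma~\ref{lem:limit}, the restriction of $L$ to this segment converges uniformly, after reparametrisation, to the path $L_s$ as $N\to\infty$.

\section{The main identity}
\label{sec:identity}

We now determine which tangent vectors return to their initial value along the path $L_s$. There are two obvious kinds. The first are those which have not yet moved, forming the space
\[
K_s=\{v:\ L_{s'}v=L_0v\mbox{ for all }s'\le s\}.
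\]
For the second, let $w_r$ be tangent to the twist by $(1,-2,1)$ along $\a_r$. Along $w_r$, the sums $u_i+u_j$ for the three steps at $\a_r$ have constant derivatives $3,0,-3$. The corresponding sums at other curves, and the triple ratios, do not vary. So $L_sw_r=L_0w_r$ once all three steps at $\a_r$ are complete.

\begin{prop}\label{prop:kernel}
The kernel of $L_s-L_0$ is the direct sum of $K_s$ and the lines $\RR w_r$ for which all three steps at $\a_r$ are complete at time $s$.
\end{prop}

The plan is to attach a non-negative number to each step, and then to show that the sum of these numbers is also minus a sum of squares. Fix $v$ in the kernel. A dot denotes differentiation along $v$.

\subsection{Normalisation}

Let $A$ be the derivative along $v$ of the initial array. Let $B$, $C$, $A'$ be the derivatives of the arrays after the first, second and third rounds of steps, as far as these have been carried out at time $s$. Since $\Lambda$ is injective, $A'-A$ is a gauge.

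Say that a gauge is of the {\em first kind} if it rescales only black covectors and white vectors, and of the {\em second kind} if it rescales only black vectors and white covectors. Subtract the second kind part of $A'-A$ from $C$ and $A'$, and the first kind part from $A'$. Then $A'=A$. On the arcs write
\[
B=A+p,\qquad C=B+q,\qquad A=C+p'.
\]

Consider a black triangle. The first and third steps leave $f$ unchanged, so $\dot f$ is the same in $A,B,C$. The second steps leave $b$ unchanged, so $\dot b$ is the same in $B$ and $C$. Put $c=\dot f+\dot b$. Differentiating~(\ref{eq:exchange}) before and after the second round gives
\begin{equation}\label{eq:c}
c=P_-(B)+\pi_1t(B)=P_-(C)+\pi_2t(C),
\end{equation}
where $\pi_1,\pi_2$ are the values of $e^t/(1+e^t)$ at these two moments. A second step at the corner $j$ increases $X_{j,j+1}$ by more than $X_{j,j-1}$, and so decreases $t$. Hence
\begin{equation}\label{eq:pi}
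0<\pi_2\le\pi_1<1,
\end{equation}
with $\pi_2=\pi_1$ only if no second step has begun at a corner of the triangle. The dual statements hold for white triangles.

We claim that $q$ is $\Gamma$-invariant. For $\g\in\Gamma$, the difference $\g^*q-q$ is a gauge of the second kind, with constants $k_1,k_2,k_3$ at the corners of a given black triangle. On the arcs it equals $(p+p')-\g^*(p+p')$, which is of the first kind. This forces $k_1=k_2=k_3$. On the other hand $t$ vanishes on gauges, so~(\ref{eq:c}) gives $k_1+k_2+k_3=0$. The claim follows.

\subsection{The contribution of one step}

Fix one of the three steps at one axis; it may be complete, partial or not begun. For each end $i$ on the axis, let $U_i$ be the corresponding entry of $p$, $q$ or $p'$. Put $G=U_i+U_j$ on linked pairs. At each corner put
\[
d=U^+-U^-,\qquad y=\dot\Delta-\dot X^+_{\rm after}-\dot X^-_{\rm before},
\]
using the normalised arrays before and after the round in question.

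Both $G$ and $d$ are periodic and independent of gauge. The gauges we have used, and those arising from the action of $\Gamma$, change $y$ by opposite constants on the two sides of the axis. It follows that on moving one period to the right, as seen from either side, $y$ increases by the same constant $m$. Choose a period of the sequence of linked pairs, and let $G_0$ be the value of $G$ at its ends. Define
\[
\J=\sum y\,d-mG_0,
\]
where the sum is over the corners on both sides in this period. Since $\sum d$ is the same on the two sides, $\J$ is not affected by our changes of gauge. If $U$ is periodic, summation by parts gives
\begin{equation}\label{eq:parts}
\J=-\sum_iU_i\,\nabla_iy,
\end{equation}
where $\nabla_iy$ is the value of $y$ at the corner to the right of the end $i$ minus its value at the corner to the left.

\begin{lemma}\label{lem:work}
We have $\J\ge0$. If $\J=0$ then $d=0$ at every corner, and unless the step is complete, also $G=0$.
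\end{lemma}
\begin{proof}
If the step has not begun, then $d$, $G$ and $\J$ vanish. Otherwise we use the original gauge. Put $R_i=\dot u_i-U_i$, and $\s=\dot u_i+\dot u_j$ on linked pairs. At a corner, the superscripts $\pm$ will also refer to the two linked pairs which it separates. Differentiating~(\ref{eq:corner}) gives
\[
y=\epsilon(\s^+-\s^-)+R^+,\qquad \epsilon=\frac1{e^{u^+-u^-}-1}>0 .
\]
For a complete step $R=0$, $m=0$ and $G=\s$. So $\J=\sum\epsilon d^2$, as required.

For a partial step,~(\ref{eq:partial}) gives $G=\kappa\s$, where $\kappa=1/(1+e^{-u_i-u_j-h})$. At each corner
\[
0<\kappa^-<\kappa^+<1,\qquad\epsilon=\frac{\kappa^-(1-\kappa^+)}{\kappa^+-\kappa^-}.
\]
For a linked pair with $i$ black and $j$ white, put $r=R_i+R_j=(1-\kappa)\s$ and $\Theta=(R_j-R_i)G/2$. Go along the sequence in the direction which crosses black corners from $-$ to $+$, and white corners from $+$ to $-$. At a corner of either colour, $\Theta$ increases by
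\[
(r^+-R^+)d-\tfrac12(r^+G^+-r^-G^-).
\]
Over one period it increases by $-mG_0$. Therefore $\J$ is the sum over corners of
\[
\bigl(\epsilon(\s^+-\s^-)+r^+\bigr)(G^+-G^-)-\tfrac12(r^+G^+-r^-G^-),
\]
which equals
\[
\kappa^+\Bigl(\epsilon+\frac{1-\kappa^+}2\Bigr)(\s^+)^2-2\epsilon\kappa^+\s^+\s^-+\kappa^-\Bigl(\epsilon+\frac{1-\kappa^-}2\Bigr)(\s^-)^2 .
\]
The first coefficient is positive, and the minimum over $\s^+$ is
\[
\kappa^-\Bigl(\frac{1-\kappa^-}2-\frac{\kappa^-(1-\kappa^+)}{\kappa^++\kappa^-}\Bigr)(\s^-)^2 .
\]
The bracket is positive because $\kappa^-<\kappa^+$. So the form is positive definite, and $\J=0$ forces $\s=0$.
\end{proof}

\subsection{Summing over all steps}

From now on $d_j=p_{j+1,j}-p_{j-1,j}$ refers to the first step at the corner $j$ of a black triangle.

\begin{lemma}\label{lem:sos}
The sum of the numbers $\J$, over the three steps at each curve of $\a$, is the sum of a black part and a dual white part. The black part is
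\begin{equation}\label{eq:sos}
-\sum_{\rm corners}(d_j-q_{j-1,j})^2-\sum_{\rm arcs}(q_{ij}+q_{ji})^2-\sum_{\rm triangles}Q_T,
\end{equation}
where the sums are over the black components of $S-\a$, and $Q_T\ge0$.
\end{lemma}
\begin{proof}
At the corner $j$ of a black triangle, the values of $y$ for the first, second and third steps are respectively
\begin{align*}
y_j&=\dot f-B_{j+1,j}-A_{j-1,j},\\
y_j^*&=\dot b-C_{j,j+1}-B_{j,j-1},\\
y_j'&=\dot f-A_{j+1,j}-C_{j-1,j}.
\end{align*}
Hence $y_j-y_j'=q_{j-1,j}-d_j$. This is periodic, so the first and third steps have the same constant $m$. Write $y=(y-y')+y'$ in the first step and combine the term in $y'$ with the third step. Since $p+p'=-q$ is periodic, we can sum by parts as in~(\ref{eq:parts}). We also apply~(\ref{eq:parts}) to the second step. The total then splits into black and white parts, and the black part is
\begin{equation}\label{eq:total}
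\sum_{\rm corners}(q_{j-1,j}-d_j)d_j+\sum_{\rm oriented\ arcs}q_{ij}\,(\nabla_jy'-\nabla_iy^*).
\end{equation}

Let the arc with ends $1,2$ separate the triangles $T=(1,2,3)$ and $\bar T=(2,1,4)$, and mark quantities belonging to $\bar T$ with a bar. The coefficient of $q_{21}$ in the second sum is
\begin{align*}
(\bar y_1'-y_1')-(y_2^*-\bar y_2^*)
&=\bar c-c+A_{21}-A_{41}+C_{31}+C_{23}-2C_{21}+B_{21}-B_{24}\\
&=\bigl(P_-(C)-c\bigr)+\bigl(\bar c-\bar P_+(B)\bigr)+\bar d_1-2q_{21}-q_{12}.
\end{align*}
Here we used $A_{21}-A_{41}=B_{21}-B_{41}+\bar d_1$ and $\bar P_+(B)=B_{12}+B_{41}+B_{24}$. Now $q_{21}$ is a term of $P_+(q)$ in $T$ and a term of $P_-(q)$ in $\bar T$. It is the entry $q_{j-1,j}$ of exactly one corner, namely the corner $1$ of $\bar T$. Substituting in~(\ref{eq:total}) and completing squares gives~(\ref{eq:sos}), with
\[
Q_T=P_+(q)\bigl(c-P_-(C)\bigr)+P_-(q)\bigl(P_+(B)-c\bigr).
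\]
By~(\ref{eq:c}), $P_+(q)=(1-\pi_2)t(C)-(1-\pi_1)t(B)$ and $P_-(q)=\pi_1t(B)-\pi_2t(C)$. Therefore
\[
Q_T=\pi_2(1-\pi_2)\,t(C)^2-2\pi_2(1-\pi_1)\,t(B)t(C)+\pi_1(1-\pi_1)\,t(B)^2 .
\]
This form is non-negative exactly when $\pi_2\le\pi_1$, which holds by~(\ref{eq:pi}).
\end{proof}

\noindent{\sc Proof of Proposition~\ref{prop:kernel}.}
By Lemmas~\ref{lem:work} and~\ref{lem:sos}, every $\J$ vanishes, as does every term of~(\ref{eq:sos}) and of its dual. So $d=0$ at all corners, hence $q=0$ and $p'=-p$. The values of $G$ for the three steps at $\a_r$ are therefore constants $G_r,0,-G_r$. By Lemma~\ref{lem:work}, $G_r=0$ unless the third step at $\a_r$ is complete. There is thus a unique combination of the permitted vectors $w_r$ whose subtraction from $v$ makes every $G_r$ zero.

Suppose this has been done. Then $\s=0$ for every step which has begun, so the derivatives of the arc entries are constant up to gauge throughout $[0,s]$. Also~(\ref{eq:c}) gives $(\pi_1-\pi_2)t(B)=0$. Thus $\dot t=0$ in every triangle at which a second step has begun, and by~(\ref{eq:exchange}) the derivative of $X_T$ stays constant too. Hence $v\in K_s$. Conversely, all $G_r$ vanish for a vector in $K_s$, so the sum is direct.
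\qed

\section{Bounding the rotation}
\label{sec:rotation}

It remains to pass from the limiting path to finite twists. We use the symplectic form of Sturm's comparison theory, see~\cite{Ar}.

The graph of $L(\tau)$ is a Lagrangian subspace of $T_x\Hit_3\oplus V$, for the form $(-\omega)\oplus\omega$. Fix a compatible complex structure, and let $I(\tau)$ be the orthogonal reflection in this graph. Then $I(\tau')I(\tau)$ is a unitary map of a complex space of dimension $D=16g-16$. The multiplicity of its eigenvalue $1$ is $\dim\ker(L(\tau')-L(\tau))$.

List all the real arguments of its eigenvalues, with multiplicity, as a non-decreasing sequence $\phi_j(\tau,\tau')$, $j\in{\mathbb Z}$, so that $\phi_{j+D}=\phi_j+2\pi$. Since $\aa^k$ is simply connected, we can number them continuously, with $\phi_1=\dots=\phi_D=0$ when $\tau=\tau'$.

If $\tau'$ moves in the direction $a\in(\aa^+)^k$, the derivative of $L(\tau')$ is $JHL(\tau')$, where $H$ is the Hessian of $\sum_r\langle a_r,\ell(\a_r)\rangle$ in the chart $\Phi_W$. The velocity of the graph is thus the quadratic form $H$, which is non-negative by Lemma~\ref{lem:convex}. So, with the appropriate choice of sign for the arguments, every $\phi_j$ is non-decreasing in $\tau'$ along such directions, and non-increasing in $\tau$. The monotonicity is strict when all the $a_r$ are non-zero.

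Letting $N\to\infty$ in~(\ref{eq:line}), we obtain continuous non-decreasing functions $\phi_j(s)$, which are the arguments for the pair $L_0,L_s$.

\begin{lemma}\label{lem:index}
We have $\phi_0(1)\le0$.
\end{lemma}
\begin{proof}
Let $j(s)$ be the largest $j$ with $\phi_j(s)\le0$. Both $j(s)$ and $\dim K_s$ are non-increasing, left continuous, and equal to $D$ at $s=0$. The drop in $j$ immediately after time $s$ is the number of eigenvalues which then leave $1$. This is the drop in $\dim\ker(L_s-L_0)$. The number of curves whose steps are all complete is right continuous, so by Proposition~\ref{prop:kernel} this equals the drop in $\dim K_s$. Hence $j(s)=\dim K_s\ge0$ for all $s$.
\end{proof}

\noindent{\sc Proof of Proposition~\ref{prop:main}.}
Let $x$ be a fixed point, and let $a=(a_1,\dots,a_k)$ be the weights of $\mu$. By Lemma~\ref{lem:mixed}, $E_\nu$ is a translation in the chart $\Phi_W$. So the fixed vectors of $d_x(E_\nu E_\mu)$ form the kernel of $L(a)-L(0)$.

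Let $\tau_N^\pm$ be the ends of the segment~(\ref{eq:line}). For large $N$, both $-\tau_N^-$ and $\tau_N^+-2a$ lie in $(\aa^+)^k$. Therefore
\[
\phi_0(0,a)<\phi_0(0,2a)\le\lim_{N\to\infty}\phi_0(\tau_N^-,\tau_N^+)=\phi_0(1)\le0 .
\]
On the other hand $\phi_1(0,a)>\phi_1(0,0)=0$. So no $\phi_j(0,a)$ vanishes, and $L(a)-L(0)$ is invertible.
\qed

\noindent This also completes the proof of Theorem~\ref{thm:main}.

\end{document}
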